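\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Forced Spectral Submanifolds across the Whole Resonance Peak:\\ Existence and Sharp Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spectral submanifolds (SSMs) are used to compute hysteretic response curves, but their existence theory does not reach the forcing levels at which hysteresis occurs. We construct invariant manifolds that contain the entire resonance peak, on a domain independent of the damping. Let $\sigma$ be the smallest decay rate of the other modes divided by that of the resonant mode. Below the onset of hysteresis, the unique analytic SSM carries the response curve for every $\sigma$. Above it, the manifold is $C^r$ for $1<r<\sigma$ away from the folds of the response curve, and $C^r$ for $1<r<\sigma/2$ without exception. Examples show that the threshold and the exponent $\sigma$ are sharp, and that the factor $1/2$ cannot be increased.
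\end{abstract}

\section{Introduction}

A lightly damped structure driven near a natural frequency responds mostly in one mode. As the forcing grows, its response curve bends along a backbone until three periodic motions coexist. An exact one-mode model of this behavior requires an invariant manifold that contains all three.

Shaw and Pierre~\cite{SP} proposed invariant manifolds tangent to modal subspaces as reduced models. Using results of Cabr\'e et al.~\cite{CFL} and Haro and de la Llave~\cite{HL}, Haller and Ponsioen~\cite{HP} singled out the smoothest one, the spectral submanifold (SSM), and showed that it survives small forcing. Breunung and Haller~\cite[Theorems 3.1 and 3.2 of the arXiv version]{BH} computed the forced two-dimensional SSM to leading order. They obtained formulas for the amplitude, phase and stability of the response, which have since been extended to isolas~\cite{PPH} and applied to continuum models~\cite{Buza}.

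The existence theorem behind these formulas fixes the damping and then takes the forcing small. It attaches a manifold of unspecified size to one stable periodic orbit. It does not show that the manifold survives until the response becomes multivalued, or that it then contains the other two responses. Normal hyperbolicity~\cite{Fen} does not help. For damping and forcing of order $\delta$, the unstable response contracts at a rate of order $\sqrt\delta$ along the expected manifold, but only at a rate of order $\delta$ across it.

The closest earlier results concern unforced systems. Szalai~\cite{Sz} and de la Llave and Kogelbauer~\cite{LK} studied the conservative limit of SSMs, and \cite{LK} obtains analytic SSMs on a domain independent of the damping. Resonant spectra are treated in~\cite{KL}. With forcing, Cenedese and Haller~\cite{CH1,CH2} proved existence and stability of individual responses near a conservative backbone, without constructing a manifold.

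To our knowledge, then, it has been open whether the reduced model of~\cite{BH} represents an invariant manifold in the hysteretic range. We show that it does for a sufficiently slow mode, to any order in the damping (Section~3). We also show that this manifold is in general only finitely smooth, so that it is not the SSM of~\cite{HP} (Section~4).

Several ideas in the proofs are borrowed. Correcting a high-order formal solution in a weighted space is the strategy of~\cite{CFL,LK}. Solving one part of a flat remainder forward and the other backward in time goes back to Sternberg~\cite{St}. The obstruction to smoothness along a heteroclinic orbit is familiar from inertial and normally hyperbolic manifolds~\cite{MS,Eld}. Our main additional tool is a quantitative form of Bendixson's area argument, which is uniform through resonance.

\section{Set-up}

We consider the system
\begin{equation}\label{sys}
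\mathbf M\ddot{\mathbf q}+\mathbf G\dot{\mathbf q}+\mathbf K\mathbf q+\nabla V(\mathbf q)
+\delta\big(\mathbf C\dot{\mathbf q}+\mathbf f_d(\mathbf q,\dot{\mathbf q})\big)=\eps\,\mathbf f\cos\Omega t,
\qquad \mathbf q\in\mathbb R^N,\quad N\ge2 .
\end{equation}
Here $\mathbf M$ and $\mathbf K$ are symmetric positive definite and $\mathbf G$ is skew-symmetric. The functions $V$ and $\mathbf f_d$ are analytic and vanish at the origin to third and second order, respectively. We put $T=2\pi/\Omega$.

For $\delta=\eps=0$ the system is Hamiltonian, with eigenvalues $\pm i\omega_j$. The resonant mode has index $1$, and it need not be the lowest one. We assume:
\begin{itemize}
\item[(A1)] The $2N-2$ numbers $\exp(\pm2\pi i\omega_j/\omega_1)$, $j\ge2$, are distinct.
\end{itemize}
The eigenvalues $i\omega_j$ then continue analytically to $\lambda_j(\delta)$. By Lyapunov's theorem~\cite[\S\S16--17]{SM}, the conservative system has an analytic invariant surface tangent to the first mode. In a suitable coordinate its dynamics are
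\[
\dot z=i\omega(I)z,\qquad I=|z|^2,\qquad \omega(I)=\omega_1+\beta I+O(I^2).
\]
Let $r_c$ be the coefficient of $\eps e^{i\Omega t}$ in the equation of the first complex modal coordinate. We also assume:
\begin{itemize}
\item[(A2)] $\gamma_j:=-\re\lambda_j'(0)>0$ for all $j$.
\item[(A3)] $\beta\ne0$ and $r_c\ne0$.
\end{itemize}
Rescaling $\delta$, $z$ and $\mathbf f$, we arrange that $\gamma_1=|\beta|=r_c=1$. We write all formulas for $\beta=1$; conjugating the variable $w$ below converts the other case to this one. Put
\[
\sigma=\min_{j\ge2}\gamma_j,\qquad \Sigma=\max_{j\ge1}\gamma_j .
\]
The parameter range is
\begin{equation}\label{range}
0<\delta\le\delta_0,\qquad 0<\eps\le\rho\delta/2,\qquad |\Omega-\omega_1|\le\rho .
\end{equation}
The resonance peak has height about $\eps/\delta$. The range therefore contains all peaks up to a fixed height, however light the damping.

Constants $C,c>0$ are independent of $\delta,\eps,\Omega$. The symbol $o(1)$ denotes a quantity that is uniformly small in~\eqref{range} once $\rho$, and then $\delta_0$, are small.

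\section{Spectral submanifolds for the forced system}

\subsection{Reduced dynamics to all orders}

\begin{lemma}\label{lem:nf}
For every $n\geq1$ there are analytic, $T$-periodic coordinates $(z,y)\in\mathbb C\times\mathbb C^{N-1}$ on a neighborhood of the origin that is independent of $\delta$, with the following property. In the rotating frame $z=we^{i\Omega t}$, system~\eqref{sys} reads
\begin{equation}\label{nf}
\dot w=X(w)+O(|y|+\delta^{2n}),\qquad \dot y=A(w,t)y+O(|y|^2+\delta^{2n}),
\end{equation}
where the remainders are sums of analytic terms carrying the indicated factors, and
\begin{align}
X(w)&=w\big(-\delta\alpha(|w|^2)+i\nu(|w|^2)\big)+\eps Q(w),\label{X}\\
A(w,t)&=\diag_{j\ge2}\big(i\omega_j(|w|^2)+\delta\lambda_j'(0)\big)+O(\delta|w|+\delta^2+\eps).\nonumber
\end{align}
The functions $\alpha,\nu,\omega_j$ are real, $\omega_j(0)=\omega_j$, $\nu=\omega-\Omega+O(\delta)$, and $\alpha$, $\nu'$, $Q$ all equal $1+o(1)$.
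\end{lemma}

\begin{proof}
We expand about the Lyapunov surface in powers of the damping and forcing. The details are in Appendix~\ref{app:nf}.
\end{proof}

On $|w|\le3\rho$, the lemma gives
\begin{gather}
\operatorname{div}X=-(2+o(1))\delta,\qquad \|DX\|=o(1),\qquad
\re(\bar wX)\le-\tfrac13\rho\delta|w|\ \text{ for }|w|\ge\rho,\label{basic}\\
-(\Sigma+o(1))\delta|y|^2\le\re\langle y,Ay\rangle\le-(\sigma-o(1))\delta|y|^2.\label{normal}
\end{gather}
For an analytic function $G$, let $\bar G$ be the function with conjugated Taylor coefficients.

\begin{lemma}\label{lem:P}
There is an analytic function $G(I)$ such that $X(w)=0$ if and only if $wG(|w|^2)=\eps$. The response function $P(I)=IG(I)\bar G(I)-\eps^2$ has the following properties.
\begin{enumerate}[(i)]
\item $P=(1+o(1))(I-I_1)(I-I_2)(I-I_3)$. Its real roots correspond one-to-one to the zeros of $X$, through $I=|w|^2$. These zeros lie in $|w|\le(\frac12+o(1))\rho$.
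\item Each zero of $X$, real or complex, gives a root of $P$ with $\det DX=(1+o(1))P'(I)$.
\item Put $L=\eps^2/\delta^3$. In a variable $J=(1+o(1))I/\delta$, the roots satisfy
\begin{equation}\label{cubic}
\begin{split}
J\big(1+(J-D)^2\big)&=(1+o(1))L,\\
P'(I)/\delta^2&=(1+o(1))\big(1+(J-D)^2+2J(J-D)\big)+o(1),
\end{split}
\end{equation}
where $D=(1+o(1))(\Omega-\omega_1)/\delta+O(1)$ is real and continuous in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We solve $X=0$ for the forcing and use rotational symmetry; see Appendix~\ref{app:P}.
\end{proof}

If $Q$ is replaced by its constant term, then $P=0$ is the amplitude equation of~\cite{BH}. We measure the distance from the folds of the response curve by
\[
\D=\delta^{-2}\min_{k=1,2,3}|P'(I_k)| ,
\]
where complex roots are included.

\begin{remark}
The set $\D<1$ is thin. For the cubic in~\eqref{cubic} without its error terms, and for large $L$, it consists of two intervals of $D$ of length $O(1/L)$ about the two folds. These are frequency windows of width $O(\delta^4/\eps^2)$. The proofs do not use this observation.
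\end{remark}

\subsection{The invariant manifold}

\begin{theorem}\label{thm:main}
Assume (A1)--(A3), and fix $r>1$ and $\kappa>0$. For every sufficiently large $n$ there are $\rho,\delta_0>0$ with the following property. Let the parameters lie in~\eqref{range}, and let one of these conditions hold:
\begin{enumerate}[(a)]
\item $r<\sigma/2$;
\item $r<\sigma$ and $\D\ge1$;
\item $\D\ge\kappa$ and $P$ has only one real root.
\end{enumerate}
Then there is a $T$-periodic $C^r$ function $h(w,t)$ on $|w|\le\rho$ such that:
\begin{enumerate}[(i)]
\item The graph $y=h(w,t)$ is forward invariant, $\|h(\cdot,t)\|_{C^r}\le C\delta^n$, and the dynamics on the graph are $\dot w=X(w)+O(\delta^n)$, with the error measured in $C^r$.
\item The graph attracts every solution starting in $|w|\le\rho$, $|y|\le\delta^2$. It contains every $T$-periodic solution lying in $|w|,|y|\le\rho$.
\item If $\D\ge\kappa$, these periodic solutions correspond one-to-one to the real roots of $P$. Each is $O(\delta^{n-2})$-close to its zero of $X$. It is asymptotically stable if $P'>0$ and a saddle if $P'<0$.
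\item In case (c) the graph is analytic, and it is the unique smoothest invariant manifold tangent to the resonant Floquet plane of the response.
\end{enumerate}
\end{theorem}

\begin{proof}
The surface $y=0$ is invariant up to a high power of $\delta$. We remove this error by integrating it along reduced trajectories. The part that would flow into the saddle is integrated backward in time, and the rest forward. Away from the folds, trajectories spend only a time $O(\delta^{-1}\log(1/\delta))$ away from the responses, so the construction loses only a fixed power of $\delta$. Near the folds there is no strong saddle, and a bound on Lyapunov exponents replaces the time bound. Appendices~\ref{app:time}--\ref{app:fix} give the complete argument.
\end{proof}

\begin{remark}
Condition (a) places no restriction on the parameters in~\eqref{range}. It covers the folds and the cusp at which hysteresis is born. Condition (c) places no restriction on $\sigma$. In cases (a) and (b) we do not claim uniqueness.
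\end{remark}

\begin{remark}
The non-resonance conditions on the real parts of the eigenvalues in~\cite{HP,BH} are not needed. On the other hand, (A1) also excludes $\omega_j\pm\omega_k\in\omega_1\mathbb Z$ for distinct $j,k\geq2$, and we require $\beta\neq0$.
\end{remark}

\begin{corollary}\label{cor}
Let $L_0<8/\sqrt{27}$. For $\eps^2\le L_0\delta^3$, condition (c) holds at every $\Omega$ in~\eqref{range}, with $\kappa$ depending only on $L_0$. The analytic SSM then has size $\rho$ and carries the response at every frequency.
\end{corollary}

\begin{proof}
Suppose that (c) fails along a sequence on which $\kappa$ and the errors in~\eqref{cubic} tend to zero. If $|D|\to\infty$, every root satisfies $J=o(1)$ or $J=D\pm i+o(1)$. Then only one is real and $\D\to\infty$. Hence $D$ is bounded, and the limiting cubic has a real root $J\geq0$ with nonpositive derivative. With $u=J-D$, this means $1+u^2+2Ju\le0$. It follows that $L_0\ge(1+u^2)^2/(2|u|)\ge8/\sqrt{27}$, a contradiction.
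\end{proof}

\section{Examples}

\subsection{Limits on smoothness}

For $\sigma>0$ consider
\begin{equation}\label{ex}
\ddot q_1+2\delta\dot q_1+q_1+q_1^3=\eps\cos\Omega t,\qquad
\ddot q_2+2\sigma\delta\dot q_2+2q_2=\delta\,p(q_1,\dot q_1).
\end{equation}
Here $p$ belongs to the Banach space $\mathcal P$ of real power series with absolutely summable coefficients and no constant or linear terms. The system satisfies (A1)--(A3), and $X$ does not depend on $p$. We understand $\eps$ to be normalized as in Section~2 when we refer to~\eqref{range}.

Suppose there are three responses. A \emph{$C^r$ reduction} is a $T$-periodic $C^r$ invariant graph over the $(q_1,\dot q_1)$-plane, defined near the responses and the orbits that connect them. The manifolds of Theorem~\ref{thm:main} are of this kind.

\begin{theorem}\label{thm:neg}
Fix $\kappa>0$, let $n$ be large, and let $\rho,\delta_0$ be small.
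\begin{enumerate}[(i)]
\item Take parameters in~\eqref{range} with three responses and $\D\ge\kappa$. Let $a\delta$ be the smaller Floquet decay rate of one of the stable responses of the first equation. For $p$ outside a proper closed subspace of $\mathcal P$, there is no $C^r$ reduction with $r>\sigma/a$. If $\D\ge2$, then $a=1$.
\item Put $m=\lfloor\sigma/2\rfloor$ and
\[
r_*=\tfrac12\Big(\sigma+\sqrt{\sigma(\sigma-2m)}\Big).
\]
For every $r>r_*$ there is a sequence of parameters in~\eqref{range}, with $\delta\to0$ and three responses, along which no $C^r$ reduction exists for a residual set of $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
The saddle and a sink each determine certain derivatives of the graph along a connecting orbit. For generic $p$ the two prescriptions disagree. We prove this in Appendix~\ref{app:neg}.
\end{proof}

Part (i) shows that the exponent $\sigma$ in case (b) is optimal. It also shows that a mode with $\sigma<1$ need not have even a $C^1$ reduction. For every $L>8/\sqrt{27}$ the cubic in~\eqref{cubic} has three simple real roots for some $D$, so the threshold in Corollary~\ref{cor} is optimal too.

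In part (ii), $r_*=\sigma/2$ when $\sigma$ is an even integer, and $r_*<\sigma/2+\sqrt{\sigma/2}$ always. The exponent in case (a) is thus exactly optimal for even $\sigma$ and asymptotically optimal as $\sigma\to\infty$. In particular, for $\sigma=2$ no exponent $r>1$ works on the whole range.

\subsection{The Shaw--Pierre oscillator}

In the first example of~\cite{BH}, the first mode has $\omega_2/\omega_1=\sqrt3$ and $\sigma=1+2/\sqrt3>2$, and the cubic spring gives $\beta\neq0$. For light enough damping, Theorem~\ref{thm:main} therefore yields a $C^1$ manifold on the whole range~\eqref{range}, and a $C^2$ manifold wherever $\D\ge1$.

\section{Conclusion}

The forced SSM of~\cite{BH} exists on a domain independent of the damping, and carries the response curve, up to the onset of hysteresis. Beyond that point a smooth manifold containing all responses need not exist. For a sufficiently slow mode there is a finitely smooth one, on which the formal reduced dynamics are correct to any prescribed order.

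We have not determined the exact exponent inside the fold windows when $\sigma$ is not an even integer. For $\sigma>2$ it lies between $\sigma/2$ and $r_*$. For $1<\sigma\le2$ we do not know whether a $C^1$ manifold always exists in those windows. Our constants $\rho$ and $\delta_0$ are not explicit.

\appendix
\section{Derivations}

We fix $r$ and $\kappa\le1$ first, then $n$, then $\rho$, and finally $\delta_0$. All exponents, such as $C$ in $\delta^{-C}$, and all decay rates are independent of $n$ and $\rho$. Multiplicative constants may depend on them.

\subsection{The normal form}\label{app:nf}

Put $\zeta=\eps e^{i\Omega t}$ and $\theta=\arg z$. Diagonalize the linear part analytically in $\delta$. At $\delta=\zeta=0$, straighten the Lyapunov surface to $y=0$, so that $\dot y=B(z)y+O(|y|^2)$.

The monodromy of $B$ over the period $2\pi/\omega(|z|^2)$ is analytic in $z$ and $\bar z$. Its eigenvalues are simple by (A1). They are multipliers of a Hamiltonian periodic orbit, so they are symmetric under $\mu\mapsto1/\bar\mu$ and stay on the unit circle (compare~\cite{LK}). The linearized flow carries eigenlines to eigenlines. In an analytic eigenbasis we therefore have $B=\diag b_j(z)$. Let $\langle b_j\rangle$ be the mean over $\theta$, and solve $\omega\,\partial_\theta u_j=b_j-\langle b_j\rangle$. Multiplying $y_j$ by $e^{-u_j}$ replaces $b_j$ by its mean, which is an imaginary function $i\omega_j(I)$.

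We now treat the monomials $\delta^a\zeta^b\bar\zeta^c$ in order of increasing degree, up to degree $2n-1$. Put $m=b-c$, and split each coefficient at $y=0$ into components of weight $k\in\mathbb Z$ under rotation of $z$.

First, a shift of $y$ removes the coefficient from the $y$-equation. The divisors are
\[
k\omega(I)+m\Omega-\omega_j(I)=(k+m)\omega(I)+m(\Omega-\omega(I))-\omega_j(I).
\]
Since $|m|<2n$, (A1) bounds them away from zero, uniformly in $k$, for small complex $I$ and $\Omega-\omega_1$.

Next, a shift of $z$ removes the components with $k+m\ne0$ from the $z$-equation. On a vector field $U$ of weight $k$, the homological operator is
\[
U\mapsto i(k\omega+m\Omega)U-\omega'(I)\,U(I)\,\partial_\theta .
\]
The scalar factor is bounded away from zero. The second term defines an operator with square zero that commutes with multiplication by functions. Hence the inverse is uniformly bounded.

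In both steps the series converge on a smaller polydisc, and terms of lower degree are unchanged. Shifts with $b=c=0$ are $O(|z|^2)$, so they preserve the linear part at the origin. We obtain $\dot z=R(z,\zeta)+O(|y|+\delta^{2n})$, where
\[
R(e^{i\theta}z,e^{i\theta}\zeta)=e^{i\theta}R(z,\zeta).
\]
Put $X(w)=R(w,\eps)-i\Omega w$. The stated forms of $X$ and $A$ follow from their values at $\delta=\zeta=0$ and their linear parts at the origin.

\subsection{The response function}\label{app:P}

Treat $w,\bar w$ and $\zeta,\bar\zeta$ as independent complex variables. The derivative of $R$ with respect to the forcing is the identity up to $o(1)$. So $R(w,\zeta)=i\Omega w$ has a unique analytic solution $\zeta(w)$, which by symmetry has the form $wG(w\bar w)$. The mean value formula gives
\begin{equation}\label{factor}
X(w)=(\mathrm{Id}+o(1))\big(\eps-wG(w\bar w)\big).
\end{equation}
Set $\eps=0$ and take $w,\bar w$ of equal modulus. Then~\eqref{factor} gives $|G|=(1+o(1))|\delta\alpha-i\nu|$ for all small real $I$. By Weierstrass preparation,
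\[
G=G_1(I)(I-I_*),\qquad |G_1|=1+o(1),\qquad |\im I_*|=(1+o(1))\delta .
\]
A second use of Weierstrass preparation gives the factorization in (i). Real roots are positive, and each gives the single zero $w=\eps/G(I)$. The bound on $|w|$ follows from $|G|\ge(1-o(1))\delta$.

The Jacobian determinant of $(w,\bar w)\mapsto(wG,\bar w\bar G)$ is $G\bar G+I(G\bar G)'=P'$. With~\eqref{factor}, this proves (ii).

For (iii), put $J=I/|\im I_*|$ and $D=\re I_*/|\im I_*|$. The term that arises from differentiating $G_1\bar G_1$ is $O(L\delta)=o(1)$.

We record a consequence for $\D\ge\kappa$. Let $Z$ be the set of real zeros of $X$. The roots of $P$ are at least $c\delta^2$ apart, so the nonreal ones are at least $c\delta^2$ from the real axis. By~\eqref{factor}, $|P(|w|^2)|\le C|X(w)|$. Hence $|w|^2$ is within $C|X(w)|^{1/3}$ of a root, and this root is real if $|X(w)|\le\delta^7$. Using~\eqref{factor} and $|G|\ge\delta/2$ again, we get
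\begin{equation}\label{loj}
\dist(w,Z)\le C\delta^{-1}|X(w)|^{1/3}\qquad\text{if }|X(w)|\le\delta^7 .
\end{equation}

\subsection{The time spent away from the responses}\label{app:time}

\begin{lemma}\label{lem:time}
There is $C_0$, depending on $\kappa$ but not on $n$, such that the following holds for small $\rho$ and $\delta_0$. If $\D\ge\kappa$, an orbit of $X$ spends a total time of at most $C_0\delta^{-1}\log(1/\delta)$ in the set $|w|\le3\rho$, $\dist(w,Z)\ge\delta^{10}$.
\end{lemma}

\begin{proof}
Suppose not. There is then a sequence of fields, possibly with varying $n$, for which this time divided by $\delta^{-1}\log(1/\delta)$ tends to infinity. We may take $\rho\to0$ so fast that all the $o(1)$ terms above tend to zero on the complex polydisc of radius $\rho^{1/3}$. We pass to subsequences freely.

We use charts with time units $\tau_0\le1/\delta$ in which the fields converge on complex neighborhoods. In each of them the area form, divided by a constant, converges to a positive form. Two facts apply to every such chart.

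\emph{Fact 1. An orbit spends a total time $O(1/\delta)$ in any compact set on which the limit field has no zeros.} Cover the set by the middle thirds of finitely many flow boxes. Successive crossings of the central transversal of a box are monotone along it. The orbit between two such crossings and the segment joining them bound a Jordan domain. Suppose one crossing is in the middle third and the other is close to it. The Jordan curve then passes through the box once, so the domain contains a fixed fraction of the box. By~\eqref{basic}, the flux through the segment is at least $\delta$ times the area of the domain. The two crossings are therefore at least $c\delta\tau_0$ apart in the chart. There are thus $O(1/(\delta\tau_0))$ crossings of the middle third, each lasting $O(\tau_0)$.

\emph{Fact 2. If the limit field has a degenerate zero that is isolated among its complex zeros, then $\delta\tau_0\to0$.} By Rouch\'e's theorem, that zero is a limit of complex zeros of $X$ with $\tau_0^2\det DX\to0$. Lemma~\ref{lem:P}(ii) gives $|\det DX|\ge\kappa\delta^2/2$ at those zeros.

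It now suffices to cover the set in the lemma by $O(\log(1/\delta))$ pieces to which Fact 1 applies. We use finitely many families of dyadic shells. The constant is uniform within each family, because every sequence of its shells has a subsequence with a zero-free limit.

\emph{Step 1: the amplitude scale.} Let $\xi_0=\max(\delta^{1/2},\eps^{1/3},|\nu(0)|^{1/2})$. For $\xi\ge\xi_0$ put $w=\xi v$ and $\tau_0=\xi^{-2}$. The limits are
\[
v'=v\big(-e+i(|v|^2-d)\big)+\phi,\qquad e,|d|,\phi\le1,
\]
where $e,d,\phi$ are the limits of $\delta/\xi^2$, $-\nu(0)/\xi^2$, $\eps/\xi^3$. All zeros lie in $|v|<2$. The shells $2\le|v|\le4$ with $\xi=2^j\xi_0$ therefore cover everything except the disc $|v|\le2$ at $\xi=\xi_0$. There $\max(e,|d|,\phi)=1$, and three cases occur.
\begin{itemize}
\item If $e>0$, the complex zeros are isolated. They are nondegenerate by Fact 2.
\item If $e=0<\phi$, the zeros correspond to the roots of $I(I-d)^2=\phi^2$, which has no triple root. Each zero is nondegenerate, or is double with nonzero nilpotent linear part.
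\item If $e=\phi=0$, the origin is a nondegenerate zero. For $d=1$ the unit circle also consists of zeros.
\end{itemize}

\emph{Step 2: near the circle.} Let $e,\phi\to0$ now denote $\delta/\xi_0^2$ and $\eps/\xi_0^3$ themselves. Use the coordinates $x_1=\arg v$ and $x_2=\nu/(\vartheta\xi_0^2)$, with $\max(e,\phi)^{1/2}\le\vartheta\le1/8$, and divide the time unit by $\vartheta$. The limits are
\[
x_1'=x_2,\qquad x_2'=2(-e_1+\phi_1\cos x_1),
\]
where $e_1,\phi_1$ are the limits of $e/\vartheta^2$, $\phi/\vartheta^2$. The shells $1\le|x_2|\le2$ are zero-free. At the smallest $\vartheta$ we have $\max(e_1,\phi_1)=1$. The band $|x_2|\le1$ then contains at most two zeros, each nondegenerate or double with nonzero nilpotent linear part.

\emph{Step 3: near a double zero from Step 1 or 2.} In the current chart $e:=\delta\tau_0\to0$. Choose a linear coordinate $x_1$ such that $x_1$ and $x_2=x_1'$ are local coordinates. After a translation of $x_1$,
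\[
x_2'=\mu+ax_1^2+O(|x_1|^3)+x_2\big(b+O(|x_1|+|x_2|)\big),
\]
where $\mu\to0$ and $a$ has a nonzero limit. Evaluating the divergence at the origin gives $b=-(2+o(1))e+O(|\mu|)$. For $\vartheta\ge\max(e,|\mu|^{1/4})$, divide $x_1$ by $\vartheta^2$, $x_2$ by $\vartheta^3$, and the time unit by $\vartheta$. As $\vartheta\to0$ the limits are
\[
x_1'=x_2,\qquad x_2'=\mu_1+ax_1^2-2e_1x_2,\qquad |\mu_1|,e_1\le1 .
\]
For a large fixed $M$, the shells $M\le\max(|x_1|^{1/2},|x_2|^{1/3})\le2M$ are zero-free. At the smallest $\vartheta$ we have $\max(|\mu_1|,e_1)=1$. A degenerate zero would require $\mu_1=0$ and $e_1=1$, which Fact 2 excludes.

\emph{Step 4: near a nondegenerate zero.} Such a zero is a limit of points of $Z$. Use dyadic annuli centered at these points. As the radius tends to zero, the rescaled limit is an invertible linear field. Then $O(\log(1/\delta))$ annuli reach the distance $\delta^{10}$.

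In Steps 1--3 the smallest scale is at least $\delta$, so each family has $O(\log(1/\delta))$ shells. What remains in each chart is a compact zero-free set. This contradicts the choice of the sequence.
\end{proof}

\subsection{Perturbed trajectories away from the folds}\label{app:pseudo}

We need two elementary formulas. In the orthonormal frame along $X/|X|$, the variational equation of $X$ is triangular. Its off-diagonal coefficient is bounded, and its diagonal propagators are
\begin{equation}\label{frame}
d_1(t,t')=\frac{|X(w(t))|}{|X(w(t'))|},\qquad
d_2(t,t')=\frac{|X(w(t'))|}{|X(w(t))|}\exp\int_{t'}^t\operatorname{div}X .
\end{equation}
Also, if a $2\times2$ matrix $B$ has $\|B\|\le1$ and eigenvalues with real parts at most $a$, then Schur's form gives
\begin{equation}\label{schur}
\|e^{tB}\|\le(1+2t)e^{at}\qquad(t\ge0).
\end{equation}

Let $\D\ge\kappa$. The set $Z$ consists either of one sink, which we call $s$, or of a saddle $s$ and two sinks. Put $b=1$ if $\D\ge1$, and $b=2$ otherwise. By~\eqref{basic} and Lemma~\ref{lem:P}(ii), the eigenvalues at the sinks have real parts in $[-(b+o(1))\delta,-\kappa\delta/5]$. The eigenvalues $\lambda_u,-\lambda_s$ of the saddle satisfy $\kappa\delta/5\le\lambda_u<\lambda_s\le C\lambda_u$.

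At the saddle, let $(u,v)$ be coordinates along unit eigenvectors, and put $\varrho=\max(|u|,|v|)$. The eigenvectors make an angle of at least $c\delta$, so $|w-s|/2\le\varrho\le C\delta^{-1}|w-s|$. Let $U=\{\varrho\le\delta^7\}$.

A \emph{pseudo-orbit} is a Lipschitz curve in $|w|\le3\rho$ satisfying
\begin{equation}\label{pseudo}
|\dot w-X(w)|\le\delta^{n_0}|w-s| .
\end{equation}
Its \emph{propagators} are those of any linear equation with matrix $DX(w(t))+E(t)$, where $\|E\|\le\delta^{n_0}$.

\begin{lemma}\label{lem:pseudo}
For $n_0$ large, independently of $n$, every pseudo-orbit has these properties.
\begin{enumerate}[(i)]
\item An arc at distance at least $\delta^9$ from $Z$ lasts at most $C_0\delta^{-1}\log(1/\delta)$. Its propagators in both time directions are at most $\delta^{-C}$.
\item Once within $\delta^5$ of a sink, it stays within $C\delta^4$. Its forward and backward propagators over a time $t$ are then at most $C\delta^{-1}e^{-\kappa\delta t/10}$ and $C\delta^{-1}e^{(b+\kappa)\delta t}$.
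\item If $s$ is a saddle, it meets $U$ in at most one time interval. There $\varrho$ first decreases and then increases, at exponential rates of at least $\lambda_u/2$; either phase may be absent. The propagators over a time $t$ are at most $C\delta^{-1}e^{2\lambda_s|t|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider an orbit of $X$ at distance at least $\delta^{10}$ from $Z$. By~\eqref{loj}, $|X|\ge\delta^{34}$ along it. Lemma~\ref{lem:time} and~\eqref{frame} then bound its propagators on all subintervals by $\delta^{-C}$, with $C$ depending only on $C_0$. By variation of constants, the pseudo-orbit stays $\delta^{n_0-C}$-close to the orbit with the same initial point, as long as that orbit stays $\delta^{10}$ away from $Z$. For large $n_0$ this holds on the whole arc. The bounds transfer to the pseudo-orbit.

(ii) Use~\eqref{schur}, absorb the factor $1+2t$ into $C\delta^{-1}$ times a small exponential, and apply Gronwall's inequality. Within $C\delta^4$ of the sink, the perturbation changes the exponential rates by only $O(\delta^3)$.

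(iii) In the larger box $\varrho\le\delta^3$ we have
\[
\dot u=\lambda_uu+O(\delta^2\varrho),\qquad \dot v=-\lambda_sv+O(\delta^2\varrho).
\]
So $|u|$ grows where $|u|\ge|v|$, and $|v|$ decays where $|v|\ge|u|$, at the stated rates. The diagonals are crossed in only one direction. The propagator bound follows in the same coordinates.

It remains to exclude an arc that leaves $U$, leaves the larger box, and returns to $U$. By (ii) it avoids the sinks. By the proof of (i), there is then an orbit of $X$ that leaves $2U=\{\varrho\le2\delta^7\}$, reaches $\varrho=\delta^3/2$, and returns to $2U$. Close this arc by a chord of $2U$. The flux through the chord is $O(\delta^{14})$.

At a point with $\varrho=\delta^3/2$ we have $|X|\ge c\delta^5$, so this point lies in a flow box of size $c\delta^5$. The strands of a Jordan curve through a box alternate in direction, so here there is only one strand. Hence the enclosed area is at least $c\delta^{10}$. By~\eqref{basic} the flux is at least $c\delta^{11}$, a contradiction.
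\end{proof}

\subsection{Perturbed trajectories near the folds}\label{app:fold}

\begin{lemma}\label{lem:fold}
Let $\D<\kappa$, and let $n_0$ be large, independently of $n$. Consider a time-dependent field that is $\delta^{n_0}$-close to $X$ in $C^1$. Along its trajectories in $|w|\le2\rho$, the linearized flow over a time $t$, in either direction, is at most $\delta^{-C}e^{(2+6\kappa)\delta|t|}$.
\end{lemma}

\begin{proof}
Let $S=\{|X|\le\delta^5\}$. We claim that $\det DX\ge-2\kappa\delta^2$ on $S$. Otherwise $\|DX^{-1}\|\le C\delta^{-2}$ at some point of $S$. Newton's method then gives a zero within $C\delta^3$, at which $\det DX\le-(2-o(1))\kappa\delta^2$. This zero corresponds to the middle one of three real roots of $P$. By Lemma~\ref{lem:P}(i), $|P'|$ is smallest at the middle root, up to a factor $1+o(1)$. So $\D>\kappa$, a contradiction.

By~\eqref{basic}, the eigenvalues of $DX$ on $S$ therefore have real parts at most $2\kappa\delta$. Along an orbit in $S$, the matrix $DX$ changes by $O(\delta^3)$ in a time $\delta^{-2}$. Apply~\eqref{schur} and Gronwall's inequality on intervals of that length. This bounds the forward propagators of arcs in $S$ by $C\delta^{-1}e^{3\kappa\delta t}$.

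Now take any orbit of $X$. To estimate $d_1$ in~\eqref{frame}, split off the initial arc in $S$; the rest contributes at most $\delta^{-5}$. To estimate $d_2$, split off the final arc in $S$ in the same way. Both are at most $C\delta^{-6}e^{3\kappa\delta(t-t')}$. Integrating the off-diagonal term, we find that all forward propagators of $X$ are at most $\delta^{-C}e^{4\kappa\delta t}$.

Choose $C_1$ so that $e^{\kappa\delta t_1}\ge2\delta^{-C}$ for $t_1=C_1\delta^{-1}\log(1/\delta)$. On intervals of length $t_1$ the propagators of $X$ are bounded by a fixed power of $1/\delta$. For large $n_0$, variation of constants shows that the perturbed ones differ from them by at most $1$. Composing such intervals gives the forward bound $\delta^{-C}e^{5\kappa\delta t}$. The inverse of a $2\times2$ matrix $B$ has norm $\|B\|/|\det B|$, so~\eqref{basic} gives the backward bound.
\end{proof}

\subsection{Construction of the manifold}\label{app:fix}

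We prove Theorem~\ref{thm:main}. Increase $r$ slightly so that it is not an integer, and put $k=\lfloor r\rfloor$. We write $|D^rh|$ for the H\"older seminorm of $D^kh$ with exponent $r-k$. Decrease $\kappa$ so that $r(2+6\kappa)<\sigma$ in case (a) and $r(1+\kappa)<\sigma$ in case (b). Three situations remain:
\begin{itemize}
\item[(F)] $\D<\kappa$ and $r(2+6\kappa)<\sigma$;
\item[(S)] $\D\ge\kappa$ and there is a single sink $s$;
\item[(B)] $\D\ge\kappa$, there is a saddle $s$, and $r(b+\kappa)<\sigma$.
\end{itemize}

\emph{Step 1: preparation.} Replace $y$ by $\delta^ny$ and put $\eta=\delta^{n-2}$. Then~\eqref{nf} becomes
\begin{equation}\label{prep}
\dot w=X(w)+f(w,y,t),\qquad \dot y=A(w,t)y+g(w,y,t),
\end{equation}
where $f$, $g$ and any fixed number of their derivatives are $O(\delta^n)$ for bounded $y$.

Let $A_0=\diag i\omega_j$. By (A1), $\partial_t-A_0$ has a bounded inverse on $T$-periodic functions. If $\D\ge\kappa$ and $w_0\in Z$, then $\partial_t-DX(w_0)$ has an inverse of norm $O(\delta^{-2})$. The contraction principle gives a $T$-periodic solution $O(\eta)$-close to $(w_0,0)$, which is unique within a distance $c\delta^2$.

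In (S) and (B), translate the solution near $s$ to $(s,0)$. Now $f$ and $g$ are $O(\eta)$ and vanish at $(s,0)$. Let $\ell$ be a large integer, to be fixed in Step 3. We solve the invariance equation
\[
\partial_th_0+Dh_0\,\big(X+f(w,h_0,t)\big)=Ah_0+g(w,h_0,t)
\]
up to degree $\ell+k+1$ in $w-s$, by a polynomial $h_0$ with periodic coefficients and no constant term. The linear part is triangular in the degree, with diagonal blocks $\partial_t-A_0+o(1)$. The other terms have Lipschitz constant $O(\eta)$. So there is a solution $h_0=O(\eta)$. After subtracting it from $y$, we keep the form~\eqref{prep} with $f,g=O(\eta)$. In addition, $g(w,0,t)$ now vanishes at $s$ to the order $\ell+k+1$.

\emph{Step 2: the operator.} We work with continuous $T$-periodic functions $h$ on $|w|\le2\rho$ that are $C^r$ in $w$. In (F), $\|h\|$ is the supremum over $t$ of the $C^r$ norm. In (S) and (B) we require the $k$-jet of $h$ at $s$ to vanish, and put
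\[
\|h\|=\sup_{t,\,R>0}R^{-\ell}\,|D^rh(\cdot,t)|_{\{|w-s|\le R\}} .
\]
Then $|D^jh|\le C\|h\|\,|w-s|^{\ell+r-j}$ for $j\le k$. For $\|h\|\le1$, the function $g_h=g(w,h,t)$ has $\|g_h\|\le C\eta$.

Let $w(\tau)$ solve $\dot w=X+f(w,h,\tau)$ with $w(t)=w$. For large $n$, Lemma~\ref{lem:fold} applies to this field in (F). In (S) and (B) its trajectories satisfy~\eqref{pseudo}, even with $n_0+1$ in place of $n_0$. Let $\Psi(t,\tau)$ be the propagator of $A$ along the trajectory. For a cutoff $\chi$, define
\begin{equation}\label{op}
\mathcal Th(w,t)=\int_{-\infty}^t\Psi(t,\tau)\,(\chi g_h)(w(\tau),\tau)\,d\tau
-\int_t^\infty\Psi(t,\tau)\,((1-\chi)g_h)(w(\tau),\tau)\,d\tau .
\end{equation}
The cutoff will vanish for $|w|\ge3\rho/2$. We set the first integrand to zero once the backward trajectory has left the disc, which by~\eqref{basic} preserves smoothness. Along trajectories, $y=\mathcal Th$ solves $\dot y=Ay+g_h$. A fixed point of $\mathcal T$ therefore has an invariant graph.

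By~\eqref{normal}, $\|\Psi(t,\tau)\|\le\Theta$, where
\[
\Theta=e^{-(\sigma-o(1))\delta(t-\tau)}\quad(\tau\le t),\qquad \Theta=e^{(\Sigma+1)\delta(\tau-t)}\quad(\tau\ge t).
\]

\emph{Step 3: the cutoff.} Call the arc between $t$ and $\tau$ \emph{active} if $w(\tau)$ lies in the support of $\chi$ (for $\tau\le t$) or of $1-\chi$ (for $\tau\ge t$). On each active arc we find a rate $\Lambda(\cdot)\ge\delta$ with two properties. First, the linearized flow over any subinterval, in the direction from $t$ to $\tau$, is at most $\delta^{-C}\exp\int\Lambda$, the integral being taken over that subinterval. Second, with $\Gamma=\exp|\int_t^\tau\Lambda|$,
\begin{equation}\label{key}
\Theta\,\Gamma^r\,|w(\tau)-s|^\ell\le\delta^{-C}e^{-c\delta|t-\tau|}\,|w(t)-s|^\ell .
\end{equation}
In (F), all distances to $s$ are to be replaced by $1$, here and in Step 4.

In (F), take a radial cutoff equal to $1$ on $|w|\le5\rho/4$, and $\Lambda=(2+6\kappa)\delta$. For $\tau\le t$, \eqref{key} follows from $r(2+6\kappa)<\sigma$. For $\tau\ge t$, an active arc lies in $|w|\ge\rho$ and lasts $O(1/\delta)$ by~\eqref{basic}.

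In (S), take $\chi=0$ and $\Lambda=\delta$. Lemma~\ref{lem:pseudo}(i),(ii) bounds the forward propagators by $\delta^{-C}$. The same estimates give $|w(\tau)-s|\le\delta^{-C}e^{-\kappa\delta(\tau-t)/10}|w(t)-s|$. So~\eqref{key} holds once $\ell\kappa/10>\Sigma+r+1$.

In (B), call $w\ne s$ \emph{incoming} if some curve that starts at $w$, and satisfies~\eqref{pseudo} with $n_0+1$ in place of $n_0$, reaches $\varrho\le\delta^9\varrho(w)$. Let $\mathcal S$ be the union of the incoming points and the annulus $|w|\ge3\rho/2$. Mollifying on dyadic annuli about $s$, choose $\chi$ smooth away from $s$ such that
\begin{gather*}
\chi=0\text{ near }\mathcal S,\qquad \chi=1\text{ where }\dist(w,\mathcal S)\ge\delta^{n_0+1}|w-s|,\\
|D^j\chi|\le C(\delta^{n_0+1}|w-s|)^{-j}.
\end{gather*}
Multiplication by $\chi$ has norm at most $\delta^{-C}$ on our space.

We claim that $\varrho\ge\delta^9\varrho(w(\tau))$ on every active arc. For $\tau\le t$ this holds because $w(\tau)$ is not incoming. Let $\tau\ge t$. If $w(\tau)$ is close to the annulus, the arc lies in $|w|\ge\rho$ and the claim is clear. Otherwise $w(\tau)$ is within $\delta^{n_0+1}|w(\tau)-s|$ of an incoming point. Spreading this jump linearly over a unit of time extends the arc to a pseudo-orbit that later reaches $\varrho\le2\delta^9\varrho(w(\tau))$. That point lies in $U$. An earlier point with $\varrho<\delta^9\varrho(w(\tau))$ would also lie in $U$, contradicting Lemma~\ref{lem:pseudo}(iii). This proves the claim. By Lemma~\ref{lem:pseudo}(ii), active arcs with $\tau\ge t$ also stay $\delta^5$ away from the sinks.

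Let $t_s$ be the time that the arc spends in $U$. Apply Lemma~\ref{lem:pseudo}(iii) to the two monotone phases, and use the claim to bound the minimum of $\varrho$. This gives
\begin{equation}\label{gain}
\varrho(w(t))\ge\delta^{18}e^{\lambda_ut_s/2}\varrho(w(\tau)).
\end{equation}
Take $\Lambda=2\lambda_s$ in $U$ and $\Lambda=(b+\kappa)\delta$ elsewhere. An arc consists of at most two transits, one visit to $U$, and one final stay near a sink. So Lemma~\ref{lem:pseudo} gives the propagator bound.

For $\tau\le t$ we have $\Theta\Gamma^r\le e^{-c\delta(t-\tau)+2r\lambda_st_s}$. For $\tau\ge t$ we have $\tau-t\le t_s+2C_0\delta^{-1}\log(1/\delta)$, and hence $\Theta\Gamma^re^{\delta(\tau-t)}\le\delta^{-C}e^{C\lambda_ut_s}$. In both cases~\eqref{gain} yields~\eqref{key} for a large $\ell$ depending only on $r$, $\kappa$ and $\Sigma$.

\emph{Step 4: the fixed point.} Fix an active arc, and put $\Gamma(t')=\exp|\int_t^{t'}\Lambda|$. Since $\Lambda\ge\delta$,
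\begin{equation}\label{int}
\Big|\int_t^{t'}\Gamma(t'')^j\,dt''\Big|\le(j\delta)^{-1}\Gamma(t')^j\qquad(j>0).
\end{equation}
Let $C'$ be a large exponent. By~\eqref{int} and Gronwall's inequality, trajectories starting within $\delta^{C'}/\Gamma$ of $w$ stay $\delta^{C'-C}\Gamma(t')/\Gamma$-close to $w(t')$. Their propagators satisfy twice the same bound.

The $j$-th derivative of the flow with respect to $w$ solves the variational equation, forced by products of lower derivatives of total order $j$. The derivatives of $\Psi$ solve the equation for $\Psi$, forced in the same way. Variation of constants, \eqref{int} and induction give
\[
|D^jw(\tau)|\le\delta^{-C}\Gamma^j,\qquad |D^j\Psi|\le\delta^{-C}\Theta\Gamma^j,\qquad j=1,\dots,k,r,
\]
on this ball. For $j=r$, a difference quotient replaces the last derivative.

Let $F(w)$ be an integrand in~\eqref{op}. On the smaller ball of radius $R_w=\delta^{C'}\Gamma^{-1}|w(\tau)-s|$, the distance of the endpoint from $s$ changes by at most a factor $2$. The chain rule gives, on that ball,
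\[
|D^jF|\le\eta\,\delta^{-C}\,\Theta\,\Gamma^j\,|w(\tau)-s|^{\ell+r-j},\qquad j=0,\dots,k,r .
\]
Two points that do not lie in one such ball are compared using the bound on $D^kF$, divided by $R_w^{r-k}$. This gives the same bound as for $j=r$. At points whose arc is not active, $D^kF=0$. Thus~\eqref{key} implies $\|F\|\le\eta\delta^{-C}e^{-c\delta|t-\tau|}$, and
\[
\|\mathcal Th\|\le\delta^{n-C}\le1\qquad\text{for large }n .
\]
By dominated convergence, $\mathcal T$ is continuous on the unit ball in the uniform norm. The functions $\mathcal Th$ are uniformly Lipschitz in $w$ and along trajectories, and so also in $t$. Schauder's theorem gives a fixed point. Its graph is swept out by the flow from a $C^r$ section, so it is $C^r$ jointly in $(w,t)$. Undoing Step 1 proves (i).

\emph{Step 5: the remaining statements.} Return to the coordinates of~\eqref{nf}. The tube $|w|\le\rho$, $|y|\le\delta^2$ is forward invariant by~\eqref{basic} and~\eqref{normal}. In it, $Y=y-h(w,t)$ satisfies $\dot Y=(A+O(\delta^2))Y$, so $Y$ decays exponentially. A $T$-periodic solution in $|w|,|y|\le\rho$ satisfies $(\partial_t-A_0)y=o(1)\,y+O(\delta^{2n})$. Hence $y=O(\delta^{2n})$, the solution lies in the tube, and $Y=0$. This proves (ii).

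Along such a solution $\dot w$ has mean zero, while $X(w(t))$ oscillates by $o(1)\max|\dot w|$. Therefore $X(w(t))=O(\delta^n)$. If $\D\ge\kappa$, then~\eqref{loj} shows that it is one of the solutions found in Step 1. Its tangential Floquet exponents are $O(\eta^{1/2})$-close to the eigenvalues of $DX$, and its normal exponents have negative real parts. This proves (iii).

For (iv) we use the following result~\cite[Theorems 1.1 and 1.2]{CFL}. Let the multipliers of an attracting fixed point of an analytic local diffeomorphism split into disjoint, conjugation-invariant sets $S_1$ and $S_2$. Suppose that $\max|S_1|^{k_1+1}<\min|S_1\cup S_2|$, and that no product of at most $k_1$ elements of $S_1$ lies in $S_2$. Then there is an analytic invariant manifold tangent to the spectral subspace of $S_1$, locally unique among $C^{k_1+1}$ ones.

Apply this to the period map, with $S_1$ the two tangential multipliers and $k_1=\lceil10(\Sigma+2)/\kappa\rceil$. The products in question are $1+o(1)$, while $S_2$ stays away from $1$ by (A1). Situation (S) allows any $r$, so we take $r>k_1+1$. Our graph then agrees with the analytic manifold near the response. Every trajectory on the graph tends to the response, so the whole graph is analytic. \qed

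\subsection{Non-existence of smoother manifolds}\label{app:neg}

We prove Theorem~\ref{thm:neg}. Let $x=(q_1,\dot q_1)$, and let $\Pi$ be the period map of the first equation in~\eqref{ex}. Then $\det D\Pi=e^{-2\delta T}$. The variable $y=\dot q_2-\bar\lambda_2q_2$ satisfies $\dot y=\lambda_2y+\delta p(x)$. The section $y=h(x)$ of a reduction at $t=0$ therefore solves
\begin{equation}\label{coh}
h\circ\Pi-\theta h=g,\qquad \theta=e^{\lambda_2T},\qquad g(x)=\delta\int_0^Te^{\lambda_2(T-t)}p(x(t))\,dt .
\end{equation}
Here $|\theta|=e^{-\sigma\delta T}$, and $\theta=e^{2\pi i\sqrt2}+o(1)$ is not real.

\emph{Connecting orbits.} In coordinates centered at the saddle response, solutions of the first equation are pseudo-orbits. By Lemma~\ref{lem:pseudo}, each branch of the unstable manifold converges to a sink. If both converged to the same one, they would bound an invariant Jordan domain, which is impossible as $\Pi$ contracts area. So each sink is the limit of one branch. Fix a sink and a nearby point $x_0$ of its branch, with trajectory $x(t)$.

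At the sink, solve~\eqref{coh} to high order by a Taylor polynomial $h^0$. This is possible because $\theta$ is not a product of a bounded number of the multipliers, which are $1+o(1)$. With $g^0=g-h^0\circ\Pi+\theta h^0$, the series
\[
h_+=h^0-\sum_{j\ge0}\theta^{-j-1}g^0\circ\Pi^j
\]
defines a local solution of any prescribed finite smoothness.

\emph{The obstruction in (i).} We may take $r$ close to $\sigma/a$. A $C^r$ solution $h$ has the same Taylor coefficients as $h_+$ at the sink, so $h-h_+$ vanishes there to order $r$. Iterating~\eqref{coh} and using $ra>\sigma$ gives $h=h_+$. On the unstable manifold, boundedness and $|\theta|<1$ force $h$ to equal
\[
h_-=\sum_{j\ge1}\theta^{j-1}g\circ\Pi^{-j}.
\]
So a reduction exists only if $\mathcal O(p):=(h_--h_+)(x_0)$ vanishes. If $\D\ge2$, the multipliers at the sinks are not real, and the value of $\det D\Pi$ gives $a=1$.

\emph{The obstruction in (ii).} If $r>\sigma$, part (i) applies with $L$ large and $D$ near $L/2$, where $\D\ge2$. Otherwise we may assume that $r_*<r\le\sigma$ and that $r$ is not an integer. Put $k=\lfloor r\rfloor\geq m$. The inequality $r>r_*$ gives $2r^2-2\sigma r+m\sigma>0$. Hence, for $b$ slightly larger than $\sigma/r$ and $a=2-b$, we have $0<a<b$ and
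\begin{equation}\label{ab}
rb>\sigma,\qquad mb+ra>\sigma .
\end{equation}
Choose $b$ so that $b/a$ is not an integer.

Fix a large $L$. As $D$ increases from $L/2$ to the fold, the derivative of the cubic in~\eqref{cubic} at its largest root falls from about $L$ to $0$. It therefore passes through $ab$. For all small $\delta$ we obtain a sink with decay rates close to $a\delta$ and $b\delta$. Rename these rates $a\delta$ and $b\delta$; then~\eqref{ab} still holds.

Let the saddle have exponents $\lambda\delta$ and $-(\lambda+2)\delta$. Since $\lambda$ varies with $D$, we may also take it irrational. Both fixed points are now non-resonant, so $\Pi$ is smoothly linearizable near each of them~\cite{St}. Write it in either case as $(u,v)\mapsto(\mu_1u,\mu_2v)$ with $\mu_1>\mu_2>0$.

At the sink, $H=h-h_+$ is $C^r$ and satisfies $H(\mu_1u,\mu_2v)=\theta H(u,v)$. Iterating $j$ times bounds the H\"older seminorm of $\partial_v^kH$ in $v$ by $C(\mu_2^r/|\theta|)^j$. This tends to zero by~\eqref{ab}. So $H=\sum_{i\le k}H_i(u)v^i$ with $H_i\in C^r$, and
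\[
\mu_2^iH_i(\mu_1u)=\theta H_i(u).
\]
Since $\theta$ is not real, the $k$-jet of $H_i$ at $0$ vanishes. Hence $|H_i|\le C(\mu_1^r\mu_2^i/|\theta|)^j$, which tends to zero for $i\ge m$. Thus $\partial_v^m(h-h_+)=0$ near the sink.

At the saddle we first construct a $C^{k+1}$ local solution $h_-$. Subtract a Taylor solution of high order, cut off the remainder, and write it as $u^Mg_1+v^Mg_2$ with $M$ large. Then add to the Taylor solution the series
\[
\sum_{j\ge1}\theta^{j-1}(u^Mg_1)\circ\Pi^{-j}-\sum_{j\ge0}\theta^{-j-1}(v^Mg_2)\circ\Pi^j ,
\]
which converge in $C^{k+1}$. Put $H=h-h_-$. Suppose that, for some $u$, there is a least $i\le m$ with $\partial_v^iH(u,0)\ne0$. For a fixed small $v\ne0$,
\[
H(\mu_1^{-j}u,v)=\theta^{-j}H(u,\mu_2^jv)\sim c_1(\mu_2^i/\theta)^j\qquad(j\to\infty),\quad c_1\ne0 .
\]
By Taylor's formula, the left side is either asymptotic to $c_2\mu_1^{-i'j}$ with $i'\le k$ and $c_2\neq0$, or it is $O(\mu_1^{-rj})$. The first case is impossible because $\theta$ is not real. The second is impossible because $i(\lambda+2)-\sigma\le m\lambda<r\lambda$. So $h$ and $h_-$ have the same $m$-jet along the unstable manifold.

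Continue $h_-$ to a neighborhood of $x_0$ by~\eqref{coh}. A reduction exists only if
\[
\mathcal O(p):=\partial_v^m(h_--h_+)(x_0)=0,
\]
where $v$ is the linearizing coordinate at the sink. For $m=0$ this is the condition found in (i).

\emph{The obstruction is not identically zero.} In both cases $\mathcal O$ is linear and continuous in the $C^\infty$ topology. By polynomial approximation, it suffices to find a smooth $p$, vanishing near the origin, with $\mathcal O(p)\ne0$.

For all but countably many $t_0$, the point $x(t_0)$ is nonzero, is visited only once, and lies on neither limiting periodic orbit. Indeed, where $\dot q_1\ne0$, solutions are analytic graphs of $\dot q_1$ over $q_1$. Two such graphs meet in isolated points or coincide. If they coincide, the solutions differ by a time shift that preserves $\cos\Omega t$. This would make $x(t)$ periodic.

Let $x(t,v)$ be the trajectory starting at $x_0$ displaced by $v$ in the second coordinate at the sink. The Wronskian $W=\det(\partial_vx,\partial_tx)$ at $v=0$ satisfies
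\[
\dot W+2\delta W=-\eps\Omega\,\partial_vq_1\sin\Omega t .
\]
So $W$ is a nonzero analytic function. We can therefore choose $t_0$ as above such that $(t,v)$ are also local coordinates near $x(t_0)$.

Construct $h_\pm$ from the values of $g$ in very small neighborhoods of the two fixed points. Take $p=v^m\chi_1(t)\chi_2(v)$ near $x(t_0)$ and $p=0$ elsewhere, with narrow bump functions $\chi_1,\chi_2\ge0$ and $\chi_2(0)=1$. Then $g$ vanishes in those neighborhoods, and summing~\eqref{coh} along the orbit gives
\[
\mathcal O(p)=\delta\,m!\int e^{-\lambda_2t}\chi_1(t)\,dt\ne0 .
\]
In case (i) we use this formula with $m=0$. The kernel of $\mathcal O$ is thus a proper closed subspace of $\mathcal P$, which proves (i). Baire's theorem, applied along a sequence $\delta\to0$, proves (ii). \qed

\end{document}
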